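\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[noadjust]{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}
\title{Sequence Reconstruction for Permutations\\ under Kendall's $\tau$-Metric}
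\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rank-modulation memories store data as permutations, and their errors are measured by Kendall's $\tau$-metric. We study how many distinct noisy reads are needed to recover a permutation from a code of length $n$ and minimum distance $d$, when each read contains at most $t$ errors. This is one more than the maximum intersection of two balls of radius $t$, which was previously known only in special cases. We determine it exactly for every $t$ and every $d\leq n/2$. For all remaining distances we determine its logarithm up to an additive term of $O(\sqrt n+d/n)$, which is always of lower order. Finally, for fixed $d$ and $t$, we reconstruct a codeword of any such code from the optimal number of reads, using time linear in the input and a bounded number of calls to the code's decoder.
\end{abstract}

\section{Introduction}
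\IEEEPARstart{I}{n} Levenshtein's \emph{sequence-reconstruction problem} \cite{Lev01}, a receiver is given several distinct noisy versions of one codeword and has to identify that codeword. The model suits storage devices in which reading is cheap and may be repeated. Additional reads then take the place of additional redundancy, and allow recovery from more errors than the code can correct on its own.

Suppose the code has minimum distance $d$ and every read contains at most $t$ errors. The number of reads that guarantees success is one more than the largest intersection of two balls of radius $t$ whose centers are at distance at least $d$. The basic task in each error model is to find this intersection for all $d$ and $t$. This has been done for the Hamming and Johnson metrics \cite{Lev01}, for Grassmann graphs \cite{YaaSchLanBru13}, and for insertions \cite{SalGabSchDol17}. For deletions, see the exact result of \cite{GabYaa18} and the asymptotic solution of \cite{PhaGoyKia25}. Wei and Schwartz \cite{WeiSch22} found the order of growth for limited-magnitude errors. Related lines of work concern efficient reconstruction algorithms \cite{YaaBru19,AbuYaa21,WeiSch22} and decoders that output a list \cite{JunLaiLeh24,VuWanVu26}.

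Our subject is \emph{Kendall's $\tau$-metric} on permutations, in which an error swaps two adjacent symbols. It is a standard error model for rank modulation in flash memories \cite{JiaSchBru10,BarMaz10}. Denote the maximum intersection for permutations of length $n$ by $N(n,d,t)$. Konstantinova, Levenshtein and Siemons \cite{KonLevSie07} treated uncoded permutations with $t\leq 2$. Yaakobi, Schwartz, Langberg and Bruck \cite{YaaSchLanBru13} took up the problem for codes and solved it for certain choices of $d$ and $t$; see also Wang \cite{Wan23}. Other metrics on permutations are studied in \cite{LevSie09,Abd26}. As far as we know, no formula for $N(n,d,t)$ with arbitrary $d$ has been proved.

In this paper we prove such a formula for all $d\leq n/2$, with no restriction on $t$. We show that the intersection is largest when the centers differ by $d$ disjoint adjacent transpositions. This is the obvious candidate, and $d\leq n/2$ is the entire range in which it exists. For larger $d$ we show that it is asymptotically best to reverse consecutive blocks of about $1+2d/n$ symbols. This gives an explicit upper bound on $N(n,d,t)$ for all parameters, which is tight up to a factor of $\exp(O(\sqrt n+d/n))$. We do not obtain the exact value when $d>n/2$. We also give a reconstruction algorithm that needs only $N(n,d,t)+1$ reads.

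Our algorithm adapts that of Wei and Schwartz \cite{WeiSch22}, and parts of our counting resemble theirs. They count an intersection by separating the coordinates on which the centers differ from those on which they agree. To locate the worst centers, they alter a center in one coordinate and match outputs that differ in that coordinate. To decode, they take a coordinatewise vote with a threshold, following \cite{AbuYaa21}. In our setting the coordinates are the $\binom n2$ pairs of symbols. They are not independent, since reversing one pair of an output rarely leaves a permutation. We therefore match outputs by exchanging two symbols, and keep exact account of the other pairs that this affects. The main new point is that these side effects always have the same sign, so that an inversion can be moved to an unused pair of symbols without decreasing the intersection. Other borrowed techniques are credited where they are used.

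Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:exact} proves the exact formula, and Section~\ref{sec:large} treats arbitrary distances. The reconstruction algorithm is given in Section~\ref{sec:alg}.

\section{Preliminaries}\label{sec:prelim}
We write $[a,b]\eqdef\{a,a+1,\dots,b\}$. A permutation $\vw\in S_n$ is a word containing each symbol of $[1,n]$ once, and $\id\eqdef 12\cdots n$. The distance $d_K(\vu,\vv)$ is the least number of swaps of adjacent symbols that turn $\vu$ into $\vv$. It equals the number of pairs of symbols that $\vu$ and $\vv$ order differently. We let $\Inv(\vw)$ be the set of pairs that appear in $\vw$ in decreasing order, and $\inv(\vw)\eqdef|\Inv(\vw)|=d_K(\id,\vw)$. Let $\cB_t(\vu)$ be the ball of radius $t$ centered at $\vu$, and define
\[
N(n,d,t)\eqdef\max\left\{|\cB_t(\vu)\cap\cB_t(\vv)| : \vu,\vv\in S_n,\ d_K(\vu,\vv)\geq d\right\}.
\]
Renaming the symbols is an isometry. Hence we may take $\vu=\id$, and all balls of radius $t$ have the same size $V(n,t)$. Throughout the paper,
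\[\delta\eqdef\lceil d/2\rceil.\]
A code of minimum distance $d$ corrects $\delta-1$ errors, and $N(n,d,t)=0$ for $t<\delta$.

The \emph{Lehmer code} of $\vz\in S_n$ is the integer vector whose $j$-th entry counts the symbols that are smaller than $j$ and appear after $j$. This is a bijection from $S_n$ to $[0,0]\times[0,1]\times\dots\times[0,n-1]$, and the entries sum to $\inv(\vz)$. Denote
\[
[j]_q\eqdef 1+q+\dots+q^{j-1},\qquad [n]_q!\eqdef\prod_{j=1}^n[j]_q,\qquad \binom nm_q\eqdef\frac{[n]_q!}{[m]_q!\,[n-m]_q!}.
\]
For an arbitrary word $\sigma$, let $\inv(\sigma)$ count the pairs $i<j$ with $\sigma_i>\sigma_j$. We use MacMahon's formula \cite[Section~1.7]{Sta12}: summing over all words of length $n$ whose distinct letters have multiplicities $n_1,\dots,n_r$,
\begin{equation}\label{eq:macmahon}
\sum_\sigma q^{\inv(\sigma)}=\frac{[n]_q!}{[n_1]_q!\cdots[n_r]_q!}.
\end{equation}

\subsection{Distance Enumerators}
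It is convenient to handle all radii at once.

\begin{definition}
The \emph{distance enumerator} of $\vw\in S_n$ is
\[F_\vw(x,y)\eqdef\sum_{\vz\in S_n}x^{d_K(\id,\vz)}y^{d_K(\vw,\vz)}.\]
For polynomials $F$ and $G$, we write $F\preceq G$ if the power series $(G-F)/((1-x)(1-y))$ has non-negative coefficients.
\end{definition}

The coefficient of $x^ay^b$ in $F_\vw/((1-x)(1-y))$ is $|\cB_a(\id)\cap\cB_b(\vw)|$. Thus $F_\vw\preceq F_\vv$ says that $\vv$ has at least as large an intersection as $\vw$ for every pair of radii. In probability this is called the concordance order \cite{Tch80}. It is transitive, and it is preserved when both sides are multiplied by a polynomial with non-negative coefficients.

In identities involving enumerators we always set $q=xy$, and we denote
\[h_j\eqdef x^{j-1}+x^{j-2}y+\dots+y^{j-1}.\]
For $\vu\in S_m$ and $\vv\in S_{n-m}$, the \emph{direct sum} $\vu\oplus\vv\in S_n$ consists of $\vu$ followed by $\vv$, with $m$ added to each symbol of $\vv$.

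\begin{lemma}\label{lm:product}
The following hold.
\begin{enumerate}
\item If $\vu\in S_m$ and $\vv\in S_{n-m}$, then $F_{\vu\oplus\vv}=\binom nm_qF_\vu F_\vv$.
\item Let $\vw$ be obtained from $\vv\in S_{n-1}$ by inserting the symbol $n$. Then $F_\vw=h_nF_\vv$ if it is inserted at the left end, and $F_\vw=[n]_qF_\vv$ if it is inserted at the right end.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
A permutation $\vz$ is specified by its order on $[1,m]$, its order on $[m+1,n]$, and a binary word that interleaves the two. The permutations $\id$ and $\vu\oplus\vv$ agree on every pair with one symbol in each interval. So each inversion of the binary word contributes a factor $xy$, and the first claim follows from \eqref{eq:macmahon}. For the second, suppose that $p$ symbols follow $n$ in $\vz$. The pairs containing $n$ contribute $x^py^{n-1-p}$ in the first case and $x^py^p$ in the other. Now sum over $p\in[0,n-1]$.
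\end{IEEEproof}

Every permutation is a direct sum of indecomposable permutations, which we call its \emph{components}. By Lemma~\ref{lm:product}, reordering the components does not change the enumerator. A component of length $m$ has at least $m-1$ inversions. Indeed, a sequence of adjacent swaps that produces it from $\id$ must swap positions $i$ and $i+1$ for every $i<m$, or else the first $i$ positions would hold the symbols $[1,i]$.

\section{Maximum Intersection of Two Error Balls}\label{sec:exact}
In this section we determine $N(n,d,t)$ for $d\leq n/2$. We first examine the effect of adding one inversion to a center. The first inequality below is a classical rearrangement fact, cf.\ \cite{HolProSet77}. The second one drives our proof.

\begin{lemma}\label{lm:exchange}
Suppose that $a$ immediately precedes $b$ in $\vw$, where $a<b$, and let $\vw'$ be obtained from $\vw$ by swapping them. Then
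\begin{align}
F_{\vw'}&\preceq F_\vw,\label{eq:mono}\\
(1+q)F_{\vw'}&\preceq(x+y)F_\vw.\label{eq:move}
\end{align}
\end{lemma}

\begin{IEEEproof}
Let $H$ be the set of permutations in which $a$ precedes $b$. Match each $\vz\in H$ with the permutation $\bar\vz\notin H$ obtained by exchanging the symbols $a$ and $b$. The centers $\vw$ and $\vw'$ differ only on the pair $\{a,b\}$, and renaming symbols is an isometry. Hence
\[
d_K(\vw',\bar\vz)=d_K(\vw,\vz),\qquad d_K(\vw,\bar\vz)=d_K(\vw',\vz)=d_K(\vw,\vz)+1.
\]
Let $\gamma=\gamma(\vz)$ be the number of symbols $c$ with $a<c<b$ that lie between $a$ and $b$ in $\vz$. The exchange inverts $\{a,b\}$, creates two inversions for each such $c$, and does not change the number of inversions that any other symbol forms with $a$ and $b$. Thus $\inv(\bar\vz)=\inv(\vz)+2\gamma+1$. Writing $m_\vz\eqdef x^{\inv(\vz)}y^{d_K(\vw,\vz)}$, we get
\[
F_\vw=\sum_{\vz\in H}m_\vz\,(1+x^{2\gamma+1}y),\qquad F_{\vw'}=\sum_{\vz\in H}m_\vz\,(y+x^{2\gamma+1}).
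\]
Expanding the products gives
\begin{align*}
F_\vw-F_{\vw'}&=\sum_{\vz\in H}m_\vz\,(1-x^{2\gamma+1})(1-y),\\
(x+y)F_\vw-(1+xy)F_{\vw'}&=\sum_{\vz\in H}m_\vz\,x\,(1-x^{2\gamma})(1-y^2).
\end{align*}
Every summand is $(1-x)(1-y)$ times a polynomial with non-negative coefficients.
\end{IEEEproof}

By \eqref{eq:mono}, the maximum in the definition of $N(n,d,t)$ is attained by centers at distance exactly $d$. Since $F_{12}=1+q$ and $F_{21}=x+y$, inequality \eqref{eq:move} yields $F_{\vw'\oplus12}\preceq F_{\vw\oplus21}$. In words, moving an inversion to an unused pair of symbols never decreases the intersection.

For $0\leq 2d\leq n$, consider the direct sum of $d$ copies of $21$ and $n-2d$ copies of $1$. It has $d$ inversions, and by Lemma~\ref{lm:product} its enumerator is
\[M_{n,d}\eqdef(x+y)^d\,\frac{[n]_q!}{(1+q)^d}.\]

\begin{lemma}\label{lm:dominate}
If $\vw\in S_n$ has $d\leq n/2$ inversions, then $F_\vw\preceq M_{n,d}$.
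\end{lemma}

\begin{IEEEproof}
We use induction on $d$. For $d=0$ both sides equal $[n]_q!$, where for $n=0$ this is $1$. Let $d\geq1$, and note that
\begin{equation}\label{eq:Mrec}
M_{n,d}=\binom n2_q(x+y)M_{n-2,d-1}.
\end{equation}
We distinguish three cases.
\begin{enumerate}
\item Some component of $\vw$ is $21$. Then $F_\vw=\binom n2_q(x+y)F_\vv$, where $\vv\in S_{n-2}$ has $d-1$ inversions. The claim follows from the induction hypothesis and \eqref{eq:Mrec}.

\item At least two components have length one. Then $F_\vw=\binom n2_q(1+q)F_{\vv'}$, where $\vv'\in S_{n-2}$ has $d$ inversions. Some two adjacent symbols of $\vv'$ are in decreasing order, and swapping them gives a permutation $\vv$ with $d-1$ inversions. By \eqref{eq:move}, $F_\vw\preceq\binom n2_q(x+y)F_\vv$, and we conclude as before.

\item Neither of the above holds. Then there are $r\geq1$ components of lengths $m_1,\dots,m_r\geq3$, and at most one further component, of length one. Let $d_i$ be the number of inversions of the $i$-th component. We have $2d_i\geq2m_i-2\geq m_i+1$, and so
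\[2d\leq n\leq1+\sum_{i=1}^rm_i\leq 2d+1-r.\]
Equality must hold throughout, which forces $r=1$, $m_1=3$, $d=2$ and $n=4$. The long component is therefore $312$ or $231$. The first has enumerator $(1+q)h_3$ by Lemma~\ref{lm:product}. So does the second, by the same argument applied to the symbol $1$. Consequently,
\begin{align*}
M_{4,2}-F_\vw&=(1+q^2)\left((x+y)^2(1+q+q^2)-(1+q)^2(x^2+q+y^2)\right)\\
&=q(1+q^2)(1-x^2)(1-y^2),
\end{align*}
which shows that $F_\vw\preceq M_{4,2}$.
\end{enumerate}
\end{IEEEproof}

We can now state the exact result.

\begin{theorem}\label{thm:exact}
Let $1\leq d\leq n/2$. Let $W_{n,d}(s)$ be the sum of the coefficients of $q^0,\dots,q^s$ in the polynomial $[n]_q!/(1+q)^d$, with $W_{n,d}(s)=0$ for $s<0$. Then for every $t\geq0$,
\[
N(n,d,t)=\sum_{i=0}^d\binom di\,W_{n,d}\bigl(t-\max\{i,d-i\}\bigr).
\]
The maximum is attained by any two permutations that differ by $d$ disjoint adjacent transpositions.
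\end{theorem}

\begin{IEEEproof}
By \eqref{eq:mono} and Lemma~\ref{lm:dominate}, $F_\vw\preceq M_{n,d}$ whenever $\inv(\vw)\geq d$. Moreover, $M_{n,d}$ is the enumerator of every product of $d$ disjoint adjacent transpositions. Hence $N(n,d,t)$ is the sum of the coefficients of those monomials of $M_{n,d}$ whose degrees in $x$ and in $y$ are both at most $t$. The monomial $x^iy^{d-i}q^j$ meets this condition if and only if $j\leq t-\max\{i,d-i\}$.
\end{IEEEproof}

For example, $N(n,3,3)=6n-16$ for $n\geq6$, and $N(n,5,4)=20n-90$ for $n\geq10$.

\begin{corollary}\label{cor:fixed}
Fix $d\geq1$ and $t\geq\delta$. As $n\to\infty$,
\[N(n,d,t)=\left(\binom{2\delta}{\delta}+o(1)\right)\frac{n^{t-\delta}}{(t-\delta)!}=\left(\binom{2\delta}{\delta}+o(1)\right)V(n,t-\delta).\]
\end{corollary}

\begin{IEEEproof}
We have $[n]_q!/(1+q)^d=(1-q)^{-n}\cdot(1+q)^{-d}\prod_{j=1}^n(1-q^j)$. The coefficients of degree at most $t$ in the second factor do not depend on $n$ once $n\geq t$. So $W_{n,d}(s)=(1+o(1))n^s/s!$ for $0\leq s\leq t$, and the same holds for $V(n,s)=W_{n,0}(s)$. The leading terms in Theorem~\ref{thm:exact} are those with $\max\{i,d-i\}=\delta$. Their binomial coefficients sum to $\binom{2\delta}{\delta}$ for either parity of $d$.
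\end{IEEEproof}

\section{Codes of Arbitrary Minimum Distance}\label{sec:large}
We now allow any $1\leq d\leq\binom n2$. From here on, $q$ denotes a real number in $(0,1]$, except where we write out an enumerator. For positive integers $j$ and $k$, define
\[
\psi_q(j)\eqdef\ln\frac{j}{[j]_q},\qquad\Psi_q(k)\eqdef\frac1k\sum_{j=1}^k\psi_q(j),
\]
and extend $\Psi_q$ to $[1,\infty)$ by linear interpolation. For $t\geq\delta$, denote
\[\kappa\eqdef1+\frac{2d}{n},\qquad s\eqdef t-\delta,\]
and
\begin{equation}\label{eq:E}
E(n,d,t)\eqdef\inf_{0<q\leq1}\bigl\{\ln[n]_q!+n\Psi_q(\kappa)-s\ln q\bigr\}.
\end{equation}
Our goal is to show that $E(n,d,t)$ is a close upper bound on $\ln N(n,d,t)$.

\begin{lemma}\label{lm:Psi}
The function $\Psi_q$ is non-negative, non-decreasing and concave. Furthermore, $\Psi_q(b)-\Psi_q(a)\leq\ln(b/a)$ for all real $1\leq a\leq b$.
\end{lemma}

\begin{IEEEproof}
For $q=1$ the function vanishes, so let $q=e^{-\theta}$ with $\theta>0$. Viewed as a function of a real variable $j$, $\psi_q(j)=\ln j-\ln(1-e^{-\theta j})+\ln(1-q)$ has second derivative
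\[-\frac1{j^2}+\frac{\theta^2}{4\sinh^2(\theta j/2)}\leq0.\]
So the increments $\Delta_i\eqdef\psi_q(i+1)-\psi_q(i)$ are non-increasing. Since $[j]_q$ increases with $j$ and $[j]_q/j$ decreases, we also have $0\leq\Delta_i\leq\ln(1+1/i)\leq1/i$. Now $\Psi_q(1)=0$, and
\[
\Psi_q(k+1)-\Psi_q(k)=\frac1{k(k+1)}\sum_{j=1}^k\bigl(\psi_q(k+1)-\psi_q(j)\bigr)=\frac1{k(k+1)}\sum_{i=1}^ki\Delta_i.
\]
This is half the average of $\Delta_1,\dots,\Delta_k$ with weights $1,\dots,k$. It is therefore non-negative, non-increasing in $k$, and at most $1/(k+1)$. The last bound shows that the slope of $\Psi_q$ at a non-integer point $\xi$ is at most $1/\xi$.
\end{IEEEproof}

\subsection{The Upper Bound}
Fix $\vw\in S_n$ with $d$ inversions. Call a pair of symbols \emph{free} if it belongs to $\Inv(\vw)$, and \emph{bound} otherwise. The bound pairs are the coordinates on which the two centers agree. If $\vz$ is an ordering of a set $A\subseteq[1,n]$, let $\beta(\vz)$ be the number of bound pairs that appear in $\vz$ in decreasing order. Define
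\[Z_A\eqdef\sum_\vz q^{\beta(\vz)},\]
where the sum is over all orderings of $A$, and $Z_\varnothing\eqdef1$.

For $\vz\in S_n$, a free pair contributes to exactly one of the distances from $\vz$ to the centers, and a bound pair contributes to both or to neither. So $d_K(\id,\vz)+d_K(\vw,\vz)=d+2\beta(\vz)$. Every $\vz$ in the intersection thus has $\beta(\vz)\leq s$, and
\begin{equation}\label{eq:chernoff}
|\cB_t(\id)\cap\cB_t(\vw)|\leq q^{-s}Z_{[1,n]}.
\end{equation}

We estimate $Z_{[1,n]}$ by inserting one symbol at a time. The proof compares two distributions by coupling Markov chains, as in Holley's inequality \cite{Hol74}. The chains are of the adjacent-sorting type studied in \cite{BenBerHofMos05}.

\begin{lemma}\label{lm:insert}
Let $a\in A$ and $|A|=m$. If $a$ forms a free pair with exactly $k-1$ symbols of $A$, then
\[Z_A\leq[m]_q\,\frac{k}{[k]_q}\,Z_{A\setminus\{a\}}.\]
\end{lemma}

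\begin{IEEEproof}
Give each $b\in A\setminus\{a\}$ the label $1$ if $\{a,b\}$ is free. Otherwise, give it the label $0$ if $b<a$, and $2$ if $b>a$. Let $m_0$, $k-1$ and $m_2$ be the numbers of symbols labeled $0$, $1$ and $2$. An ordering $\vz$ of $A\setminus\{a\}$ determines a word of labels $\lambda(\vz)$. For a word $\sigma$ with these multiplicities, $\ell\in\{1,2\}$ and $p\in[0,m-1]$, let $H_\ell(\sigma,p)$ be the number of letters that are at least $\ell$ among the first $p$ letters of $\sigma$.

Inserting $a$ after the first $p$ symbols of $\vz$ increases $\beta$ by the number of $2$'s before it plus the number of $0$'s after it. Hence
\[
\frac{Z_A}{Z_{A\setminus\{a\}}}=\E_{\vz\sim\mu}\,G(\lambda(\vz)),\qquad\text{where}\quad G(\sigma)\eqdef\sum_{p=0}^{m-1}q^{H_2(\sigma,p)+m_0-p+H_1(\sigma,p)},
\]
and $\mu(\vz)$ is proportional to $q^{\beta(\vz)}$. Let $\nu$ be the distribution on words with these multiplicities in which $\nu(\sigma)$ is proportional to $q^{\inv(\sigma)}$.

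We first evaluate $\E_\nu G$. The $p$-th exponent in $G(\sigma)$ is the number of inversions created by inserting a letter $1$ after position $p$. Each word with multiplicities $m_0,k,m_2$ arises from exactly $k$ such insertions. By \eqref{eq:macmahon},
\[
\E_\nu G=k\cdot\frac{[m]_q!}{[m_0]_q!\,[k]_q!\,[m_2]_q!}\cdot\frac{[m_0]_q!\,[k-1]_q!\,[m_2]_q!}{[m-1]_q!}=[m]_q\frac k{[k]_q}.
\]
It remains to show that $\E_\mu G(\lambda(\vz))\leq\E_\nu G$. For $m\leq2$ there is only one word, so assume $m\geq3$. Write $\sigma\trianglelefteq\sigma'$ if $H_\ell(\sigma,p)\leq H_\ell(\sigma',p)$ for all $\ell$ and $p$. Since $q\leq1$, this implies $G(\sigma)\geq G(\sigma')$.

We claim that if $b$ has a smaller label than $c$ and $\{b,c\}$ is bound, then $b<c$. For labels $0$ and $2$ this is clear. Suppose the labels are $0$ and $1$, and $c<b$. Then $c,b,a$ appear in this order in both $\id$ and $\vw$. So $\{a,c\}$ is bound, contrary to the label of $c$. The labels $1$ and $2$ are handled symmetrically. It follows that when $b$ and $c$ are adjacent and $b$ has the smaller label, replacing $bc$ with $cb$ multiplies $\mu$ by either $q$ or $1$.

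We now run a chain $\sigma$ on words and a chain $\vz$ on orderings, starting from a state with $\sigma=\lambda(\vz)$. In each step we choose $p\in[1,m-2]$ and a real number $0\leq\xi\leq1$, uniformly and independently, and use them for both chains.
\begin{itemize}
\item The letters of $\sigma$ in positions $p$ and $p+1$ are sorted in decreasing order if $\xi<q/(1+q)$, and in increasing order otherwise.
\item The order of the symbols of $\vz$ in these positions is resampled from $\mu$, conditioned on all other positions. If their labels differ, we do so by putting the larger label first exactly when $\xi<\pi$, where $\pi$ is the conditional probability of that order. By the claim, $\pi\in\{q/(1+q),1/2\}$, so $\pi\geq q/(1+q)$. If their labels are equal, $\lambda(\vz)$ is unchanged, and we may regard it as sorted in the same direction as $\sigma$.
\end{itemize}
Both chains are irreducible and aperiodic, and their stationary distributions are $\nu$ and $\mu$, respectively.

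Sorting positions $p$ and $p+1$ of a word changes $H_\ell$ only at $p$. Omitting the word from the notation, the new value is
\[
\max\{H_\ell(p-1),H_\ell(p+1)-1\}\qquad\text{or}\qquad\min\{H_\ell(p-1)+1,H_\ell(p+1)\}
\]
for the increasing and the decreasing order, respectively. Both expressions are monotone in the neighboring values, and the first is at most the second. Whenever $\sigma$ is sorted in decreasing order, so is $\lambda(\vz)$. Therefore $\sigma\trianglelefteq\lambda(\vz)$ after every step, and hence $G(\lambda(\vz))\leq G(\sigma)$. Taking expectations and letting the number of steps tend to infinity proves the inequality.
\end{IEEEproof}

Next we average over the order of insertion, a device used in Radhakrishnan's proof \cite{Rad97} of Br\`egman's theorem on permanents. The limit $q\to0$ of inequality \eqref{eq:bregman} below is itself a consequence of Br\`egman's theorem.

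\begin{lemma}\label{lm:upper}
For all $1\leq d\leq\binom n2$ and $t\geq\delta$, we have $\ln N(n,d,t)\leq E(n,d,t)$.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:mono}, it suffices to consider $\vw$ with exactly $d$ inversions. Let $k_a-1$ be the number of free pairs containing $a$. Insert the symbols in some order, and let $j_a-1$ be the number of symbols that are inserted before $a$ and form a free pair with it. Applying Lemma~\ref{lm:insert} $n$ times gives
\[\ln Z_{[1,n]}\leq\ln[n]_q!+\sum_{a=1}^n\psi_q(j_a).\]
If the order is uniformly random, then $j_a$ is uniform on $[1,k_a]$. Taking expectations,
\begin{equation}\label{eq:bregman}
\ln Z_{[1,n]}\leq\ln[n]_q!+\sum_{a=1}^n\Psi_q(k_a).
\end{equation}
Since $\sum_ak_a=n+2d=n\kappa$ and $\Psi_q$ is concave, the last sum is at most $n\Psi_q(\kappa)$. The lemma now follows from \eqref{eq:chernoff}.
\end{IEEEproof}

\subsection{The Lower Bound}
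We reverse blocks of nearly equal length, and make a small correction to reach exactly $d$ inversions.

\begin{lemma}\label{lm:construct}
For every $1\leq d\leq\binom n2$ there are a permutation $\vw\in S_n$ with $d$ inversions and a multiset $J$ of $n$ positive integers such that
\begin{equation}\label{eq:factor}
F_\vw=R(xy)\prod_{j\in J}h_j,\qquad\text{where}\quad R(q)\eqdef\frac{[n]_q!}{\prod_{j\in J}[j]_q}
\end{equation}
is a polynomial with non-negative coefficients. Moreover, for all $0<q\leq1$,
\begin{equation}\label{eq:Jsum}
\sum_{j\in J}\psi_q(j)\geq n\Psi_q(\kappa)-\kappa-\ln n.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Call a tuple of integers $(n_1,\dots,n_r;m)$ \emph{admissible} if its entries sum to $n$, the $n_i$ are positive and differ by at most one, and $0\leq m\leq\min_in_i$. Its \emph{weight} is $D\eqdef\binom m2+\sum_i\binom{n_i}2$. The tuple $(n;0)$ has weight at least $d$. Among all admissible tuples of weight at least $d$, choose one with the smallest $D$, and subject to this, the smallest $m$. Assume $n_1=K\eqdef\max_in_i$. Since $D\geq1$, we have $K\geq2$.

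If $m\geq K-1$, then $(n_1,\dots,n_r,m;0)$ is admissible with the same weight, contrary to our choice. So $m\leq K-2$. Then $(n_1-1,n_2,\dots,n_r;m+1)$ is admissible, and its weight $D-(K-1-m)$ is smaller than $D$, hence smaller than $d$. It follows that $j_0\eqdef D-d+1\in[1,K-1]$.

For each block length $\ell$ in the list $n_1,\dots,n_r,m$, build a permutation by inserting $1,2,\dots,\ell$ in turn at the left end. Make one exception: in the first block, insert $j_0$ at the right end. Let $\vw$ be the direct sum of these blocks. It has $D-(j_0-1)=d$ inversions. Let $J$ be the multiset union of the intervals $[1,\ell]$, with one copy of $j_0$ replaced by $1$. Lemma~\ref{lm:product} gives \eqref{eq:factor}, where $R(q)$ is $[j_0]_q$ times a polynomial of the form \eqref{eq:macmahon}.

It remains to prove \eqref{eq:Jsum}. Let $\kappa'\eqdef\sum_in_i^2/(n-m)$, which is a weighted average of the $n_i$. Since $m\leq\kappa'$,
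\[n\kappa\leq n+2D=(n-m)\kappa'+m^2\leq n\kappa'.\]
All $n_i$ lie in $\{K-1,K\}$, and $\Psi_q$ is linear between these points. Thus
\[\sum_in_i\Psi_q(n_i)=(n-m)\Psi_q(\kappa')\geq(n-m)\Psi_q(\kappa).\]
The last block, if $m>0$, contributes $m\Psi_q(m)\geq m\Psi_q(\kappa)-\kappa$. This is clear for $m\geq\kappa$, and otherwise it follows from Lemma~\ref{lm:Psi} and $m\ln(\kappa/m)\leq\kappa$. Finally, replacing $j_0$ by $1$ lowers the sum by $\psi_q(j_0)\leq\ln n$.
\end{IEEEproof}

The next lemma is a standard change-of-measure estimate.

\begin{lemma}\label{lm:tail}
Let $R(q)=\sum_iR_iq^i$ be as in Lemma~\ref{lm:construct}. For every integer $s\geq0$,
\[\sum_{i=0}^sR_i\geq\frac34e^{-4\sqrt n}\inf_{0<q\leq1}q^{-s}R(q).\]
\end{lemma}

\begin{IEEEproof}
For $s=0$ the infimum is $R_0=1$, so assume $s\geq1$. For $\theta\geq0$, let $X_\theta$ take the value $i$ with probability $R_ie^{-\theta i}/R(e^{-\theta})$. Let $M_\theta$ be its mean and $\Sigma_\theta$ its standard deviation. Since $|J|=n$, for $\theta>0$ we have
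\[\ln R(e^{-\theta})=\sum_{i=1}^n\ln(1-e^{-\theta i})-\sum_{j\in J}\ln(1-e^{-\theta j}).\]
The second derivative of the left side is $\Sigma_\theta^2$. The terms of the first sum are concave, so
\[\Sigma_\theta^2\leq\sum_{j\in J}\frac{j^2}{4\sinh^2(\theta j/2)}\leq\frac n{\theta^2}.\]

If $M_0+2\Sigma_0\leq s$, Chebyshev's inequality gives $\sum_{i\leq s}R_i\geq\frac34R(1)$, and we are done. Otherwise, since $M_\theta+2\Sigma_\theta\to0$ as $\theta\to\infty$, there is a $\theta>0$ with $M_\theta+2\Sigma_\theta=s$. Then $s-4\Sigma_\theta\leq X_\theta\leq s$ with probability at least $3/4$. Setting $q=e^{-\theta}$,
\[
\sum_{i=0}^sR_i\geq\frac34R(q)\,e^{\theta(s-4\Sigma_\theta)}\geq\frac34e^{-4\sqrt n}q^{-s}R(q).
\]
\end{IEEEproof}

\begin{theorem}\label{thm:general}
For all $n\geq2$, $1\leq d\leq\binom n2$ and $t\geq\delta$,
\[
E(n,d,t)-4\sqrt n-\kappa-3\ln n\leq\ln N(n,d,t)\leq E(n,d,t).
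\]
\end{theorem}

\begin{IEEEproof}
The upper bound is Lemma~\ref{lm:upper}. For the lower bound, take $\vw$ from Lemma~\ref{lm:construct}. The polynomial $\prod_{j\in J}h_j$ is homogeneous of degree $d$, and its coefficients sum to $\prod_{j\in J}j$. They are symmetric and unimodal, because these properties are preserved under products of polynomials with non-negative coefficients. Hence the coefficient of $x^{d-\delta}y^\delta$ is at least $\prod_{j\in J}j/(d+1)$. Multiplying this monomial by $(xy)^i$ with $i\leq s$ keeps both degrees at most $t$. By \eqref{eq:factor} and Lemma~\ref{lm:tail},
\[
N(n,d,t)\geq\frac{\prod_{j\in J}j}{d+1}\sum_{i=0}^sR_i\geq\frac{3e^{-4\sqrt n}}{4(d+1)}\inf_{0<q\leq1}q^{-s}\,[n]_q!\,\exp\Bigl(\sum_{j\in J}\psi_q(j)\Bigr).
\]
Now apply \eqref{eq:Jsum}, and use $d+1\leq n^2/2$.
\end{IEEEproof}

The error term is of lower order in the entire range not covered by Theorem~\ref{thm:exact}.

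\begin{corollary}\label{cor:general}
Uniformly over $n/2\leq d\leq\binom n2$ and $t\geq\delta$,
\[\ln N(n,d,t)=\bigl(1-O(1/\ln n)\bigr)E(n,d,t).\]
Furthermore, if $d/n\to\rho>0$ and $t/n\to\tau>\rho/2$, then
\[
\lim_{n\to\infty}\frac1n\ln N(n,d,t)=\min_{0<q<1}\left\{\ln\frac1{1-q}+\Psi_q(1+2\rho)-\Bigl(\tau-\frac\rho2\Bigr)\ln q\right\}.
\]
\end{corollary}

\begin{IEEEproof}
In the first claim, $2\leq\kappa\leq n$. From $[n]_q!\geq(1+q)^{n/2}$ and $\Psi_q(\kappa)\geq\Psi_q(2)=\frac12\ln\frac2{1+q}$ we get $E(n,d,t)\geq\frac n2\ln2$. From $n\Psi_q(n)=\ln n!-\ln[n]_q!$ and Lemma~\ref{lm:Psi} we get $E(n,d,t)\geq\ln n!-n\ln(n/\kappa)\geq n(\ln\kappa-1)$. Together these give $E(n,d,t)=\Omega(n\ln\kappa)$, and the claim follows from Theorem~\ref{thm:general}.

For the second claim, divide the three terms in \eqref{eq:E} by $n$. All are non-negative. The third is large when $q$ is near $0$. The first increases with $q$ and converges to $-\ln(1-q)$ for $q<1$, so it is large when $q$ is near $1$ and $n$ is large. The infimum may therefore be restricted to a fixed compact subinterval of $(0,1)$, on which all three terms converge uniformly.
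\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:general} determines $N(n,d,t)$ up to a factor of $e^{o(n)}$ whenever $d=o(n^2)$. When $d=\Theta(n^2)$ it leaves a factor of $e^{O(n)}$, in a quantity of size $e^{n\ln n-O(n)}$. We do not know how to close this gap in general.
\end{remark}

\section{An Efficient Reconstruction Algorithm}\label{sec:alg}
We finally show how to reconstruct from the optimal number of reads when $d$ and $t\geq\delta$ are fixed. Let $\cC\subseteq S_n$ be any code of minimum distance at least $d$. Let $\cD_\cC$ be a decoder that runs in time $T$, returns the codeword within distance $\delta-1$ of its input if there is one, and otherwise returns some codeword or fails.

We adapt the threshold-majority algorithm of \cite{AbuYaa21,WeiSch22}, voting on pairs of symbols. The outcome is a tournament, which need not be a permutation. We repair it by the usual branching on cyclic triangles. The vote succeeds because few reads can be wrong on the same $\delta$ pairs.

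\begin{lemma}\label{lm:common}
Let $\vc\in S_n$, and let $P$ be a set of $\delta$ pairs of symbols. At most $V(n,t-\delta)$ permutations in $\cB_t(\vc)$ disagree with $\vc$ on every pair of $P$.
\end{lemma}

\begin{IEEEproof}
Assume $\vc=\id$, and let $p_j$ be the number of pairs in $P$ whose larger symbol is $j$. If $P\subseteq\Inv(\vz)$, then the $j$-th entry of the Lehmer code of $\vz$ is at least $p_j$. Subtracting $(p_1,\dots,p_n)$ yields the Lehmer code of a permutation with $\inv(\vz)-\delta$ inversions. This is an injection into $\cB_{t-\delta}(\id)$.
\end{IEEEproof}

\begin{algorithm}[ht]
\caption{Reconstruction under Kendall's $\tau$-metric}\label{alg:rec}
\begin{algorithmic}[1]
\Statex \textbf{Input:} a set $\cY\subseteq\cB_t(\vc)$ of $N$ reads, for some $\vc\in\cC$
\Statex \textbf{Output:} the codeword $\vc$
\State For each pair, adopt an order if more than $(1-\frac1{3\delta})N$ reads use it; otherwise erase the pair
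\State $\cL\gets$ all tournaments obtained by ordering the erased pairs
\For{$\delta-1$ rounds}
\State For each non-transitive member of $\cL$, pick a cyclic triangle, and replace the member with the three tournaments obtained by reversing one arc of that triangle
\EndFor
\For{each transitive $\vu\in\cL$, viewed as a permutation}
\If{$\cD_\cC(\vu)$ is a codeword $\vc'$ with $\cY\subseteq\cB_t(\vc')$}
\State \Return $\vc'$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Fix $d\geq1$ and $t\geq\delta$, let $n$ be sufficiently large, and let $N=N(n,d,t)+1$. Then Algorithm~\ref{alg:rec} returns $\vc$. It calls $\cD_\cC$ at most $2^{3\delta t}3^{\delta-1}$ times, and it can be implemented in time $O(nN+T)$.
\end{theorem}

\begin{IEEEproof}
Since $\binom{2\delta}\delta\geq2$, Corollary~\ref{cor:fixed} gives $N\geq\frac32V(n,t-\delta)$ for large $n$.

Suppose that Step~1 adopts the wrong order for $\delta$ pairs. Each of them is ordered correctly in fewer than $N/(3\delta)$ reads. So more than $2N/3\geq V(n,t-\delta)$ reads are wrong on all of them, which contradicts Lemma~\ref{lm:common}. Hence at most $\delta-1$ adopted orders are wrong. An erased pair is wrong in at least $N/(3\delta)$ reads, and the reads contain at most $tN$ errors in total. Hence at most $3\delta t$ pairs are erased, and $|\cL|\leq2^{3\delta t}3^{\delta-1}$ at all times.

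After Step~2, some member of $\cL$ disagrees with $\vc$ on at most $\delta-1$ pairs. If it is not transitive, it has a cyclic triangle, and $\vc$ disagrees with at least one arc of any such triangle. One of its three replacements then has one disagreement fewer. So after $\delta-1$ rounds, $\cL$ contains a permutation within distance $\delta-1$ of $\vc$, and the decoder maps it to $\vc$. No other codeword passes the final test, since $N>N(n,d,t)$.

We count word operations. Fix one read $\vz_1$. Every read is within distance $2t$ of $\vz_1$, so insertion sort lists the pairs on which it disagrees with $\vz_1$ in time $O(n)$. These at most $2tN$ pairs are tallied by radix sort, and on all other pairs the vote is unanimous. Each member of $\cL$ differs from $\vz_1$ on $O(1)$ pairs, and we store only those. A cyclic triangle must contain one of them, so it is found in time $O(n)$. A transitive tournament is converted to a permutation in time $O(n)$ from its out-degrees. Lastly, each test $\cY\subseteq\cB_t(\vc')$ takes time $O(nN)$, by stopping insertion sort as soon as it exceeds $t$ swaps.
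\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Abd26} A.~Abdollahi, J.~Bagherian, H.~Eskandari, F.~Jafari, M.~Khatami, F.~Parvaresh, and R.~Sobhani, ``The sequence reconstruction of permutations under Hamming metric with small errors,'' arXiv:2601.02844, 2026.

\bibitem{AbuYaa21} M.~Abu-Sini and E.~Yaakobi, ``On Levenshtein's reconstruction problem under insertions, deletions, and substitutions,'' \emph{IEEE Trans. Inform. Theory}, vol.~67, 2021.

\bibitem{BarMaz10} A.~Barg and A.~Mazumdar, ``Codes in permutations and error correction for rank modulation,'' \emph{IEEE Trans. Inform. Theory}, vol.~56, 2010.

\bibitem{BenBerHofMos05} I.~Benjamini, N.~Berger, C.~Hoffman, and E.~Mossel, ``Mixing times of the biased card shuffling and the asymmetric exclusion process,'' \emph{Trans. Amer. Math. Soc.}, vol.~357, 2005.

\bibitem{GabYaa18} R.~Gabrys and E.~Yaakobi, ``Sequence reconstruction over the deletion channel,'' \emph{IEEE Trans. Inform. Theory}, vol.~64, 2018.

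\bibitem{HolProSet77} M.~Hollander, F.~Proschan, and J.~Sethuraman, ``Functions decreasing in transposition and their applications in ranking problems,'' \emph{Ann. Statist.}, vol.~5, 1977.

\bibitem{Hol74} R.~Holley, ``Remarks on the FKG inequalities,'' \emph{Comm. Math. Phys.}, vol.~36, 1974.

\bibitem{JiaSchBru10} A.~Jiang, M.~Schwartz, and J.~Bruck, ``Correcting charge-constrained errors in the rank-modulation scheme,'' \emph{IEEE Trans. Inform. Theory}, vol.~56, 2010.

\bibitem{JunLaiLeh24} V.~Junnila, T.~Laihonen, and T.~Lehtil\"a, ``The Levenshtein's sequence reconstruction problem and the length of the list,'' \emph{IEEE Trans. Inform. Theory}, vol.~70, 2024.

\bibitem{KonLevSie07} E.~Konstantinova, V.~Levenshtein, and J.~Siemons, ``Reconstruction of permutations distorted by single transposition errors,'' arXiv:math/0702191, 2007.

\bibitem{Lev01} V.~I.~Levenshtein, ``Efficient reconstruction of sequences,'' \emph{IEEE Trans. Inform. Theory}, vol.~47, 2001.

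\bibitem{LevSie09} V.~I.~Levenshtein and J.~Siemons, ``Error graphs and the reconstruction of elements in groups,'' \emph{J. Combin. Theory Ser. A}, vol.~116, 2009.

\bibitem{PhaGoyKia25} V.~L.~P.~Pham, K.~Goyal, and H.~M.~Kiah, ``Sequence reconstruction problem for deletion channels: A complete asymptotic solution,'' \emph{J. Combin. Theory Ser. A}, 2025; arXiv:2111.04255.

\bibitem{Rad97} J.~Radhakrishnan, ``An entropy proof of Bregman's theorem,'' \emph{J. Combin. Theory Ser. A}, vol.~77, 1997.

\bibitem{SalGabSchDol17} F.~Sala, R.~Gabrys, C.~Schoeny, and L.~Dolecek, ``Exact reconstruction from insertions in synchronization codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~63, 2017.

\bibitem{Sta12} R.~P.~Stanley, \emph{Enumerative Combinatorics}, vol.~1, 2nd ed. Cambridge University Press, 2012.

\bibitem{Tch80} A.~H.~Tchen, ``Inequalities for distributions with given marginals,'' \emph{Ann. Probab.}, vol.~8, 1980.

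\bibitem{VuWanVu26} B.~Vu, S.~Wang, and V.~K.~Vu, ``List reconstruction problem with list size two,'' arXiv:2605.23638, 2026.

\bibitem{Wan23} X.~Wang, ``Reconstruction of permutations distorted by single Kendall $\tau$-errors,'' \emph{Cryptogr. Commun.}, vol.~15, 2023.

\bibitem{WeiSch22} H.~Wei and M.~Schwartz, ``Sequence reconstruction for limited-magnitude errors,'' \emph{IEEE Trans. Inform. Theory}, vol.~68, 2022.

\bibitem{YaaBru19} E.~Yaakobi and J.~Bruck, ``On the uncertainty of information retrieval in associative memories,'' \emph{IEEE Trans. Inform. Theory}, vol.~65, 2019.

\bibitem{YaaSchLanBru13} E.~Yaakobi, M.~Schwartz, M.~Langberg, and J.~Bruck, ``Sequence reconstruction for Grassmann graphs and permutations,'' in \emph{Proc. IEEE Int. Symp. Inform. Theory (ISIT)}, 2013.

\end{thebibliography}

\end{document}
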